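# Metastable Fermi superfluid near an orbital Feshbach resonance: Stability, lifetime, and nonanalytic equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the superfluid of a two-band Fermi gas near an orbital Feshbach resonance decays when the singlet scattering length $a_-$ is small, as in $^{173}$Yb. The leading process is three-body recombination into the deep singlet dimer, and we solve the corresponding three-body problem in closed form. As $a_-\to0^+$ the event rate is $19.5\,\hbar C_3a_-^{2s}/M$, where $s=1.3736$ and $C_3$ is the three-body contact of the gas at $a_-=0$. The same solution gives the leading nonanalytic term of the equation of state. We also prove the stability boundary of the Gaussian fluctuation theory for all parameters.

## I. Introduction

The orbital Feshbach resonance (OFR), predicted by Zhang *et al.* [1] and observed in $^{173}$Yb [2,3], offers a route to a strongly interacting superfluid with two order parameters [4]. It relies on a large triplet scattering length, $a_+\simeq1900a_0$. The singlet scattering length, $a_-\simeq200a_0$, is much smaller and supports a deep dimer. The superfluid of interest, whose order parameters have opposite signs, is therefore not the ground state.

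He *et al.* [5] studied this state in the Gaussian pair fluctuation theory. They found numerically a mode that touches zero at $q\simeq16.4k_{\rm F}$, inferred a stability boundary at $1/a_-=1/a_+$, and argued that the state is metastable because so short a wavelength is hard to excite. Later work treated the collective modes [6,7], removed the deep dimer from the theory by hand [8], or examined Pauli blocking among three trapped atoms [9]. To our knowledge, the decay rate of the superfluid has not been calculated.

For a single-channel Fermi gas, Petrov, Salomon, and Shlyapnikov [10] traced the loss to triplets of nearby atoms. Werner and Leyronas [11] expressed the rate as a three-body contact times a complex three-body parameter, and that contact has since been studied further [12]. Their three-body parameter is an input, set by short-range physics. Near an OFR the decay takes place on the scale $a_-$, inside the zero-range model, so it can be calculated.

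Our results, for the two-band model of Ref. [5], are the following.

1. The Pauli suppression of the decay is governed by an $s$-wave exponent $s=1.3736$. The single-channel gas has instead a $p$-wave exponent $1.7727$.
2. The complex three-body parameter has the closed form of Eqs. (13) and (14).
3. Clusters of four or more atoms contribute only at higher order in $a_-$. This gives the decay rate (22) and the equation-of-state term (21) at any triplet coupling and detuning. In the BCS regime we evaluate the rate completely, Eq. (26).
4. In the Gaussian theory, the out-of-phase state is dynamically stable if and only if $1/a_-\le1/a_+$. We find the growth rate of its anomalous mode, Eq. (19).

The three-body solution and the stability criterion are exact. The passage from few-body solutions to many-body rates uses the standard short-distance factorization of Refs. [10,11], which we adopt without mathematical proof.

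## II. Zero-range model of the OFR

We set $\hbar=1$ and write $a\equiv a_-$. There are four fermion fields $\psi_{ni}$ of mass $M$, with band $n={\rm o,c}$ and $i=1,2$. The closed band lies higher by $\delta/2$ per atom. Only the pairs $(n1,n2)$ interact. When such a pair approaches a distance $r\to0$, its open and closed amplitudes obey

$$
\begin{pmatrix}\Psi_{\rm o}\\ \Psi_{\rm c}\end{pmatrix}=\Big(\frac1r-\Lambda\Big)\mathcal A+o(1),\qquad
\Lambda=\frac1{2a}\begin{pmatrix}1&1\\1&1\end{pmatrix}+\frac1{2a_+}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\tag{1}
$$

where $\mathcal A$ is independent of $r$. In the notation of Ref. [5], $M\Lambda/4\pi$ has diagonal elements $\lambda_0$ and off-diagonal elements $\lambda_1=(M/8\pi)(1/a-1/a_+)$.

At $a=0$ the singlet combination $(1,1)$ does not interact, and the deep dimer is absent. We call this the *reference gas*. For $\delta=0$ it is the Sp(4) member of the family used in large-$N$ expansions [13]. We expand about it, taking $a$ much smaller than $|a_+|$, $(M\delta)^{-1/2}$, and $k_{\rm F}^{-1}$.

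## III. Three-body calculation of the decay

On scales much smaller than those three lengths, we may set $1/a_+=\delta=0$ and work at zero energy. There are four equivalent interacting sectors, each made of a pair and one extra atom. We take the extra atom to be o1. Then $\Psi_{\rm o}$ describes (o1,o1,o2), $\Psi_{\rm c}$ describes (o1,c1,c2), and the norm is $\frac12\int|\Psi_{\rm o}|^2+\int|\Psi_{\rm c}|^2$.

Let $\mathbf r=\mathbf r_2-\mathbf r_3$ and $\boldsymbol\rho=(2\mathbf r_1-\mathbf r_2-\mathbf r_3)/\sqrt3$, with $r=R\cos\beta$ and $\rho=R\sin\beta$. For zero angular momentum we write

$$
\Psi_{\rm o}=(1-P_{12})\frac{\chi_{\rm o}(r,\rho)}{r\rho},\qquad \Psi_{\rm c}=\frac{\chi_{\rm c}(r,\rho)}{r\rho},
$$

where $P_{12}$ exchanges atoms 1 and 2. The Schrödinger equation requires $\chi_n$ to be harmonic in the quadrant $r,\rho>0$ and to vanish at $\rho=0$. Condition (1) becomes

$$
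-\partial_r\chi_n(0,\rho)+\delta_{n,\rm o}\frac{4}{\sqrt3\rho}\chi_{\rm o}\Big(\frac{\sqrt3\rho}{2},\frac\rho2\Big)=\sum_m\Lambda_{nm}\chi_m(0,\rho).\tag{2}
$$

Only the open channel has an exchange term. For the harmonic function $R^z\sin z\beta$, the left side equals $D_0(z)\rho^{z-1}$ in the closed channel and $D_2(z)\rho^{z-1}$ in the open channel, where

$$
D_j(z)=z\cos\frac{\pi z}2+\frac{2j}{\sqrt3}\sin\frac{\pi z}6 .\tag{3}
$$

### A. Scaling exponents

In the reference gas $\chi_{\rm o}=-\chi_{\rm c}$ at contact, and only the triplet projection of Eq. (2) is imposed. The exponents therefore solve $(D_0+D_2)/2=D_1=0$. The lowest positive one is

$$
s\cos\frac{\pi s}2+\frac2{\sqrt3}\sin\frac{\pi s}6=0,\qquad s=1.3736 .\tag{4}
$$

We shall need all zeros in the strip $|{\rm Re}\,z|<2$. On its boundary $z=\pm2+it$,

$$
|D_j-D_0|^2=j^2\Big[1+\frac43\sinh^2\frac{\pi t}6\Big]<(4+t^2)\cosh^2\frac{\pi t}2=|D_0|^2
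$$

for real $0\le j<2$. By Rouché's theorem, $D_j$ has three zeros in the strip. For $D_1$ they are $0$ and $\pm s$.

By Hurwitz's theorem, $D_2$ has at most three zeros in the strip. Any besides $z=0$ must then form a simple real or imaginary pair. An imaginary pair is excluded by $D_2(it)/it>0$. A real pair is excluded because $D_2$ is positive near both ends of $(0,2)$: indeed $D_2'(0)>0$, $D_2(2)=0$, and $D_2'(2)<0$. Hence

$$
G(z)=D_1(z)/D_2(z)\tag{5}
$$

is even and analytic in the strip, and its only zeros there are $\pm s$.

Higher partial waves have larger exponents. For the single-channel gas, the exponents with $|{\rm Re}\,z|<\ell+1$ solve $1+k_\ell(z)=0$, where [14]

$$
k_\ell(z)=\frac{4(-1)^\ell}{\sqrt3\,\pi}\int_{-\infty}^\infty dy\,\cosh(zy)\,Q_\ell(2\cosh y)
$$

and $Q_\ell$ is the Legendre function of the second kind. The triplet projection halves the exchange term, so our equation is $1+k_\ell/2=0$. Now $Q_\ell$ is positive and decreases with $\ell$, and $k_1(1.7727)=-1$ [11]. Thus $|k_\ell|\le1$ for $\ell\ge1$ and $|{\rm Re}\,z|\le1.77$, and no root lies there. States without a contact singularity have free exponents $z\ge2$. So $s$ is the smallest three-body exponent.

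### B. Exact solution

For $a>0$ we need the solution of Eq. (2) that is regular at $R=0$, grows as $R^s$, and contains only outgoing deep dimers. Mellin transforms have been used to solve the zero-energy problem of three bosons [15]. The method works here because $\Lambda$ has rank one at $1/a_+=0$, which reduces the two channels to one difference equation.

The function $G(it)$ is positive and tends to 1 exponentially. For $0<{\rm Re}\,z<1$ define

$$
X(z)=\exp\Big[-\frac12\int_{-\infty}^\infty dt\,\ln G(it)\,\cot\pi(z-it)\Big].\tag{6}
$$

The Plemelj formula and the evenness of $G$ give

$$
X(z+1)=G(z)X(z),\qquad X(z)X(1-z)=1 .\tag{7}
$$

The first relation continues $X$ meromorphically. In $|{\rm Re}\,z|\le3/2$ its only singularity is a simple pole at $-s$, with residue $-1/[X(s)G'(s)]$. As ${\rm Im}\,z\to+\infty$, $X$ tends exponentially to a constant $X_\infty$ with $|X_\infty|=1$.

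The solution is

$$
\chi_n=\int_{\mathcal C}\frac{dz}{2\pi i}\,c_n(z)R^z\sin z\beta ,\tag{8}
$$

$$
c_{\rm c}=a^{-z}\,\Gamma(-z)X(z)\,p(z),\qquad c_{\rm o}=\frac{D_0}{D_2}c_{\rm c},\qquad p(z)=\frac{2\pi i}{e^{2\pi i(z-s)}-1}.\tag{9}
$$

The contour $\mathcal C$ consists of the upward line ${\rm Re}\,z=1/2$ and a small counterclockwise circle around $s$. Bending the upper end of the line to the right by $45^\circ$ makes the integral and its derivatives converge absolutely, also at $\beta=\pi/2$. ($X$ stays bounded there, because $G-1$ is exponentially small.) Thus $\chi_n$ is harmonic and vanishes at $\rho=0$. We check the remaining conditions in turn.

*Contact condition.* Put $h=D_0c_{\rm c}=D_2c_{\rm o}$. In both channels the left side of Eq. (2) is $\int_{\mathcal C}h(z)\rho^{z-1}dz/2\pi i$. Since $c_{\rm o}+c_{\rm c}=2Gc_{\rm c}$, the integrand on the right side is

$$
a^{-1}G(z)\,c_{\rm c}(z)\sin(\pi z/2)\,\rho^z=h(z+1)\rho^z .\tag{10}
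$$

Here we used Eq. (7), the periodicity of $p$, and $(-z-1)\Gamma(-z-1)=\Gamma(-z)$. The circle does not contribute to the right side, because $G(s)=0$. The right side is therefore the integral of $h(z)\rho^{z-1}$ along ${\rm Re}\,z=3/2$. The only pole of $h$ between the two lines is $z=s$, since $D_0(1)=0$ cancels the pole of $\Gamma(-z)$. The two sides are equal.

*Small $R$.* Move the line to ${\rm Re}\,z=3/2$. The circle cancels, leaving $\chi_{\rm o}=O(R^{3/2})$ and $\chi_{\rm c}={\rm const}\times\rho+O(R^{3/2})$. The term in $\rho$ is the ordinary $1/r$ singularity of a closed pair with a free spectator. The solution is regular.

*Large $R$.* The factor $p(z)$ vanishes exponentially as ${\rm Im}\,z\to-\infty$ and tends to $-2\pi i$ as ${\rm Im}\,z\to+\infty$. Up to exponentially small terms, both integrands in Eq. (8) therefore approach $\pi X_\infty\Gamma(-z)[(r-i\rho)/a]^z$. The line integral of this expression is $\pi X_\infty(e^{-(r-i\rho)/a}-1)$.

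We subtract it and move the remainder to ${\rm Re}\,z=-3/2$. The pole at $z=0$ cancels the constant. The other poles crossed are $s-1$, $s-2$, and $-s$. Using $D_0/D_2=-1$ at $z=\pm s$, we obtain

$$
\begin{aligned}
\chi_{\rm c,o}={}&\pm A\,(R^s-bR^{-s})\sin s\beta+A\sum_{k=1,2}d^{(k)}_{\rm c,o}\,a^kR^{s-k}\sin(s-k)\beta\\
&+\pi X_\infty\,e^{-r/a}e^{i\rho/a}+O(R^{-3/2}).
\end{aligned}\tag{11}
$$

The $d^{(k)}_n$ are real numbers and $A=a^{-s}\Gamma(-s)X(s)$. The exponential term is an outgoing singlet dimer. The residue at $-s$ gives

$$
b=-a^{2s}\frac{\Gamma(s)\,p(-s)}{\Gamma(-s)X(s)^2G'(s)},\qquad p(-s)=-\frac{\pi e^{2\pi is}}{\sin2\pi s}.\tag{12}
$$

The coefficient $b$ is unique. The difference of two solutions with the same $A$ has no growing part, so current conservation forbids it an outgoing wave. Its Wronskian with the solution (8) then forces its $R^{-s}$ coefficient to vanish.

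### C. Three-body parameter

Using $G'(s)=-D_1'(s)/[s\cos(\pi s/2)]$ and the reflection formula for $\Gamma$, we reduce Eq. (12) to

$$
\boxed{\,b=-\kappa\,\frac{e^{2\pi is}}{\sin2\pi s}\,a^{2s}\,}\tag{13}
$$

with

$$
\kappa=\frac{\pi^2}{2\,\Gamma(-s)^2X(s)^2\,|D_1'(s)|\sin(\pi s/2)}=0.749 .\tag{14}
$$

In particular, ${\rm Im}\,b=-\kappa a^{2s}$. The numerical value follows from $\Gamma(-s)=2.789$, $D_1'(s)=-1.896$, $\sin(\pi s/2)=0.8326$, and $X(s)=G(s-1)X(s-1)=0.7047\times1.0394$. The last factor is Eq. (6), evaluated by the trapezoidal rule with step $1/4$.

For $a<0$ the same construction applies with $a^{-z}p(z)$ replaced by $|a|^{-z}\pi/\sin\pi(z-s)$. There is then no dimer, and $b=-\kappa|a|^{2s}/\sin2\pi s$ is real.

Current conservation gives an independent check of Eq. (14). Green's identity on the hypersphere, applied to two exponents that both tend to $s$, gives the angular norm of the leading term in Eq. (11):

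$$
\mathcal N=(4\pi)^2|D_1'(s)|\sin(\pi s/2)/s .
$$

The inward flux is $4s\mathcal NA^2|{\rm Im}\,b|/M$, which by Eq. (14) is

$$
J=2\pi^2(4\pi)^2/M .\tag{15}
$$

The dimer wave in the two channels carries $2(4\pi)^2(2/Ma)\pi^2\int_0^\infty e^{-2r/a}dr$, which is again $J$.

## IV. Many-body theory of the metastable superfluid

### A. Stability in the Gaussian theory

We first settle the stability diagram for arbitrary $a_\pm$ and $\delta$. Consider any zero-temperature solution of the gap equations with real $\Delta_{\rm o}\Delta_{\rm c}\neq0$. In band $n$, let $E_\pm,u_\pm,v_\pm$ be the BCS energies and amplitudes at $\mathbf k\pm\mathbf q/2$. Define $S=E_++E_-$, $\alpha=u_+u_--v_+v_-$, and $\theta=u_+u_-+v_+v_-$.

In the amplitude–phase basis, the inverse pair propagator of Ref. [5] is $\mathcal M=\begin{pmatrix}\mathsf A&\mathsf O\\ \mathsf O&\mathsf P\end{pmatrix}$. Its blocks are $2\times2$ matrices in the band index:

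$$
\mathsf P={\rm diag}\sum_{\mathbf k}\Big[\frac1{2\varepsilon_{\mathbf k}}-\frac{\theta^2S}{S^2-\omega^2}\Big]-\frac{M\Lambda}{4\pi},\qquad
\mathsf O=-{\rm diag}\sum_{\mathbf k}\frac{\alpha\theta\,\omega}{S^2-\omega^2},\tag{16}
$$

and $\mathsf A$ is $\mathsf P$ with $\theta\to\alpha$. At $\omega=0$, the gap equations give

$$
\mathsf P=\lambda_1\Delta_{\rm o}\Delta_{\rm c}\,ww^T+{\rm diag}\sum_{\mathbf k}\Big[\frac1{4E_+}+\frac1{4E_-}-\frac{\theta^2}S\Big],\qquad
\mathsf A-\mathsf P={\rm diag}\sum_{\mathbf k}\frac{\Delta_n^2}{E_+E_-S},\tag{17}
$$

with $w=(1/\Delta_{\rm o},-1/\Delta_{\rm c})^T$. The first sum vanishes at $q=0$, and it is nonnegative because $\theta^2\le1$. The second sum is positive.

Suppose that $\lambda_1\Delta_{\rm o}\Delta_{\rm c}\ge0$, so that $\mathcal M(q,0)\ge0$. With the vectors $e_\pm=(\alpha,\pm\theta)^T$ in band $n$, Eq. (16) gives

$$
\frac{\mathcal M(q,\omega)}\omega=\frac{\mathcal M(q,0)}\omega-\sum_{n,\mathbf k,\pm}\frac{e_\pm e_\pm^T}{2S(\pm S-\omega)} .
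$$

For ${\rm Im}\,\omega>0$ the imaginary part of this matrix is negative definite. Hence no mode grows, at any $q$.

Suppose instead that $\lambda_1\Delta_{\rm o}\Delta_{\rm c}<0$. The lowest eigenvalue $\eta(q)$ of $\mathsf P(q,0)$ is negative at $q=0$ and tends to $+\infty$ with $q$. Let $q_1=\sup\{q:\eta(q)<0\}$. At $q_1$ the other eigenvalue is at least $2|\lambda_1|$, and $\mathsf A>0$. So $\det\mathcal M(q,0)<0$ on an open set of momenta just below $q_1$. For real $\nu$, $\det\mathcal M(q,i\nu)$ is real, and it tends to $+\infty$ with $\nu$. It must therefore vanish at some $\nu>0$, which is a purely growing mode.

The out-of-phase state is thus stable exactly when $\lambda_1\le0$, that is, when $1/a_-\le1/a_+$. This proves the boundary inferred in Ref. [5].

Now let $a\to0^+$, with the chemical potentials and the nonzero gaps tending to finite limits. We rescale $\mathbf k$ by $q$ and use dominated convergence, noting that $E_{\mathbf k}\ge{\rm const}\times k^2$. For large $q$ and small $\omega$,

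$$
\mathsf P\simeq\frac M{4\pi}\Big(\frac q2-\Lambda\Big),\qquad \mathsf A-\mathsf P\simeq{\rm diag}\frac{2M^3\Delta_n^2}{\pi q^3},\qquad \mathsf O\simeq-\frac{M^2\omega}{4\pi q}.\tag{18}
$$

Thus $\eta$ crosses zero at $q\simeq2/a$, with eigenvector $(1,1)/\sqrt2$, while the other eigenvalue is of order $1/a$. Projection on this eigenvector gives

$$
\eta(\eta+d)=\Big(\frac{M^2a\,\omega}{8\pi}\Big)^2,\qquad d=\frac{M^3a^3(\Delta_{\rm o}^2+\Delta_{\rm c}^2)}{8\pi}.
$$

The mode is unstable for $-d<\eta<0$. It grows fastest at $\eta=-d/2$, with rate

$$
\gamma\simeq\tfrac12Ma^2(\Delta_{\rm o}^2+\Delta_{\rm c}^2).\tag{19}
$$

For the $^{173}$Yb parameters of Ref. [5], $2/a=16.6k_{\rm F}$, close to the numerical value found there.

This mode converts two condensed pairs into two deep dimers of speed $1/Ma$. Its amplification length $1/(Ma\gamma)$ diverges as $a^{-3}$, and is about 0.2 mm for $^{173}$Yb if $|\Delta_n|\sim\varepsilon_{\rm F}$. In a smaller cloud the dimers escape before they are amplified. The lifetime is then set by spontaneous decay, to which we now turn.

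### B. Clusters of four or more atoms

A cluster of $j$ atoms in the scale-invariant reference gas has a lowest exponent $s_j$, with $\Psi\propto R^{s_j-(3j-5)/2}$. Its flux into the region $R\sim a$ scales as $a^{2s_j}$. An isolated pair cannot decay, by conservation of energy and momentum. It remains to show that $s_j>s$ for $j\ge4$.

We use the following bound on the ground-state energy of $j$ atoms in the reference gas:

$$
E_j\ge jE_2/2 .\tag{20}
$$

Goto [16] proved a bound of this kind for one band in free space, using Lieb's reflection positivity [17]. We need it for two bands in a trap, and give a short proof.

Regularize the gas on a finite lattice and change the sign of $\psi_{\rm c2}$. The interaction becomes $-U\sum_xB_x^\dagger B_x$, with $U>0$ and $B_x=2^{-1/2}\sum_n\psi_{n2}(x)\psi_{n1}(x)$. The one-body Hamiltonian $h_0$ is real and is the same for $i=1,2$.

Write a normalized state with particle numbers $N_1,N_2$ as a matrix $C$ between the Fock spaces of the two species. Let $f_\mu$, with $\mu=(x,n)$, be the real annihilation matrices of one species. Up to a sign, $B_x$ maps $C$ to $2^{-1/2}\sum_nf_{xn}Cf_{xn}^\dagger$. Define

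$$
(\gamma_1)_{\mu\nu}={\rm Tr}(f_\mu CC^\dagger f_\nu^\dagger),\quad(\gamma_2)_{\mu\nu}={\rm Tr}(f_\mu C^\dagger Cf_\nu^\dagger),\quad T_{\mu\nu}={\rm Tr}(Y^\dagger f_\mu Cf_\nu^\dagger),
$$

where $Y$ is any matrix with ${\rm Tr}\,Y^\dagger Y=1$.

The Cauchy–Schwarz inequality and $\|\sum_\mu\xi_\mu f_\mu\|=|\xi|$ give $TT^\dagger\le\gamma_1$ and $T^\dagger T\le\gamma_2$. The polar decomposition of $T$ and the operator monotonicity of the square root then give $|T_{\mu\mu}|^2\le(\gamma_1^{1/2})_{\mu\mu}(\gamma_2^{1/2})_{\mu\mu}$. Summing over $n$ and maximizing over $Y$, we find

$$
\langle B_x^\dagger B_x\rangle\le\phi_1(x)\phi_2(x),\qquad\phi_i(x)=2^{-1/2}\sum_n(\gamma_i^{1/2})_{xn,xn}.
$$

Therefore

$$
\langle H\rangle\ge\frac12\sum_{i=1,2}\Big[2\,{\rm Tr}\,h_0\gamma_i-U\sum_x\phi_i(x)^2\Big].
$$

Each bracket is the expectation of $H$ in the two-body wave function $\gamma_i^{1/2}$, whose squared norm is $N_i$. It is at least $N_iE_2$, which proves Eq. (20).

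Now take the zero-range limit in an isotropic trap of frequency $\omega_0$, with $1/a_+=\delta=0$. Then $E_2=2\omega_0$ and $E_j=(s_j+5/2)\omega_0$ [18]. Equation (20) gives

$$
s_j\ge j-\tfrac52\ge\tfrac32>s\qquad(j\ge4).
$$

Three-body recombination is therefore the leading decay process.

### C. Lifetime and equation of state

We follow the matching argument of Ref. [11]. When three atoms of the reference gas approach each other, the many-body wave function factorizes. One factor is the normalized three-body solution $\propto R^{s-2}$, and the other is a function $\mathcal B$ of the remaining coordinates.

The three-body contact $C_3$ is defined by the mean number of triplets with $R<\epsilon$, which behaves as $C_3\epsilon^{2s+2}$. Hence $\sum\int|\mathcal B|^2=(2s+2)C_3$, where the sum runs over all triplets.

For small $a$, the three-body factor is replaced by the solution (11) with the same leading coefficient. The real terms of order $a$ and $a^2$ in Eq. (11) carry no flux and give energy corrections analytic in $a$. The remaining term changes $F_0=R^s$ into $F=R^s-bR^{-s}$. By Green's identity, it shifts the energy by $R(F_0F'-FF_0')/M=2sb/M$ per unit $\sum\int|\mathcal B|^2$.

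The leading nonanalytic term of the equation of state is therefore

$$
\delta E=\frac{4s(s+1)}M\,C_3\,b=-\frac{4s(s+1)\kappa}{M\sin2\pi s}\,C_3\,(e^{i\pi}a_-)^{2s},\tag{21}
$$

where $e^{i\pi}a_-$ stands for $|a_-|$ when $a_-<0$. For $a_->0$ the rate of recombination events is $W=-2\,{\rm Im}\,\delta E$, so

$$
\boxed{\,W\simeq\frac{8s(s+1)\kappa}{M}\,C_3\,a_-^{2s}=19.5\,\frac{C_3\,a_-^{2.747}}M\,}\qquad(a_-\to0^+).\tag{22}
$$

The accompanying shift is ${\rm Re}\,\delta E=-\frac12W\cot2\pi s=0.49\,W$. The relation holds for any $a_+$ and $\delta$, which enter only through $C_3$. It makes no mean-field or Gaussian approximation.

Each event removes three atoms. At zero temperature, dimensional analysis of $C_3$ gives the initial loss rate per atom,

$$
\tau^{-1}=3\varepsilon_{\rm F}(k_{\rm F}a_-)^{2s}\,\mathcal F(k_{\rm F}a_+,\,Ma_+^2\delta),\tag{23}
$$

where $k_{\rm F}=(3\pi^2n)^{1/3}$ and $\mathcal F$ is a property of the reference gas.

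For a dilute gas of shallow dimers at $\delta=0$, $C_3/V\propto n^2a_+^{1-2s}$. The relaxation constant then falls as $a_+^{-1.75}$, more slowly than the single-channel law with exponent $-2.55$ [10].

### D. Lifetime in the BCS regime

The contact can be found explicitly for $a_+=-L<0$, $k_{\rm F}L\ll1$, and $\delta\lesssim\varepsilon_{\rm F}$. The out-of-phase superfluid is then weakly paired. To leading order its triplets arrive uncorrelated and at zero energy, and those made of three different species dominate.

We need the reference-gas solution $\chi_{\rm c}=-\chi_{\rm o}=\chi$ with $\chi\to r\rho$ at large $R$. This corresponds to $\Psi_{\rm c}\to1$ and $\Psi_{\rm o}\to0$. Let $\tilde X$ be defined by Eq. (6) with $G$ replaced by $\tilde G=D_0/D_1$. Take the representation (8) with

$$
c(z)=L^{-z}\,\Gamma(-z)\,\tilde X(z+1)\,\frac{\pi}{\sin\pi z},\tag{24}
$$

where the contour is now the line ${\rm Re}\,z=1/2$ and counterclockwise circles around $1$ and $2$.

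The function $h=D_1c$ satisfies $h(z+1)=-c(z)\sin(\pi z/2)/L$. Its only pole between ${\rm Re}\,z=1/2$ and $3/2$ is $z=1$. It is regular at $z=3$, because $\tilde X(3)=\tilde G(2)\tilde G(1)\tilde X(1)=0$. Shifting the contour as in Sec. III B therefore verifies the triplet projection of Eq. (2).

We have $\tilde G(2)=2$, $\tilde G'(1)=-\sqrt3\pi/2$, and $\tilde X(1)=\tilde G(0)^{1/2}$. The pole at $z=2$ thus gives $\chi\to\pi[3\tilde G(0)]^{1/2}r\rho/L^2$ at large $R$. At small $R$ the pole at $z=s$ dominates. After normalization, $\chi\to A_LR^s\sin s\beta$ with

$$
A_L=\frac{s\,\Gamma(-s)\tilde X(s)\,L^{2-s}}{2[3\tilde G(0)]^{1/2}|D_1'(s)|\sin(\pi s/2)} .
$$

We multiply the flux (15) by $(A_L/A)^2$ and by the Jacobian $(\sqrt3/2)^3$ of the Jacobi coordinates. This gives the recombination constant

$$
K_3=\frac{\sqrt3\,\pi^4s^2\tilde X(s)^2}{\tilde G(0)X(s)^2D_1'(s)^2\sin^2(\pi s/2)}\,\frac{L^{4-2s}a^{2s}}M=144\,\frac{L^{4-2s}a^{2s}}M,\tag{25}
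$$

where $1/\tilde G(0)=1+\pi/3\sqrt3$ and $\tilde X(s)=0.5809\times1.0577$.

Summing over the four sectors, with total band densities $n_{\rm o}$ and $n_{\rm c}$, we obtain

$$
\frac WV=\frac14K_3\,n\,n_{\rm o}n_{\rm c}=36\,n\,n_{\rm o}n_{\rm c}\,\frac{|a_+|^{1.253}a_-^{2.747}}M .\tag{26}
$$

At $\delta=0$ this corresponds to $\mathcal F=0.021(k_{\rm F}|a_+|)^{1.253}$.

For $^{173}$Yb at $n=5\times10^{13}\,{\rm cm}^{-3}$, $\varepsilon_{\rm F}(k_{\rm F}a_-)^{2s}\simeq70\,{\rm s}^{-1}$. The lifetime of about 350 ms measured at resonance in a trapped normal gas [2] would correspond to $\mathcal F\sim0.01$. This is the same order as the coefficient above. It is only a rough comparison, since the experiment lies outside the regime of Eq. (26).

## V. Summary

We have turned the metastability of the OFR superfluid into a quantitative decay law. The state decays by three-body recombination at a rate proportional to $a_-^{2.747}$, with a coefficient known in closed form. The rate is the imaginary part of a nonanalytic term in the equation of state. We have also proved the Gaussian stability boundary and obtained the growth rate of the anomalous mode.

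Two limitations remain. First, we have evaluated $C_3$ only in the BCS regime. At the $^{173}$Yb resonance it requires a many-body calculation, which can now be done in the stable reference gas, with no deep dimer present. Second, $\kappa$ is specific to the zero-range two-band model. In real $^{173}$Yb, the finite van der Waals length and the omitted nonresonant interactions will change it, and two-body inelastic loss adds to the rate. The exponent $s$ is fixed by the resonant triplet channel alone and does not depend on those short-range details.
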